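\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\locextr}{locextr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Local extreme points of hyperbolic slices via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic slice consists of the monic real-rooted polynomials of degree $n$ whose coefficients satisfy $k$ given linear equations. Riener and Schabert proved that a local extreme point of such a slice has at most $k$ distinct roots. We derive this theorem in a few lines from the imaginary part of one sum of partial fractions. The proof quotes no other result, and it neither follows nor counts the roots of a perturbed polynomial. It leads to a linear independence condition which characterizes the local extreme points. From this condition we recover their generic finiteness without subdiscriminants and with a better bound, and we obtain finiteness for every slice.
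\end{abstract}
\maketitle

\section{Introduction}
A monic real polynomial in one variable is hyperbolic if it has no root outside the real line. Imposing $k$ linear equations on the coefficients of the hyperbolic polynomials of degree $n$ gives a \emph{hyperbolic slice}. Slices in which the first $k$ coefficients are prescribed were investigated by Arnold \cite{Arnold} and Kostov \cite{Kostov}, and more recently by Lien and Schabert \cite{LS}. Riener \cite{Riener} used them to give an elementary proof of Timofte's degree and half-degree principles \cite{Timofte}. General slices were introduced by Riener and Schabert, whose main theorem \cite[Theorem 2.8]{RS} says that a local extreme point of a slice has at most $k$ distinct roots. They complemented it with a bound on the number of such points in a generic slice \cite[Theorem 2.14]{RS}.

The proof of the main theorem in \cite{RS} develops an idea from \cite{Riener} and is carried over to stable polynomials in \cite{DRS}. One factors a polynomial as $f=pq$ with $p$ square-free, writes multiplication by $q$ as a linear map on coefficients, and finds $h$ such that $(p\pm\varepsilon h)q$ satisfies the linear equations. To see that $p\pm\varepsilon h$ is hyperbolic, one quotes the continuity of complex roots and combines it with their symmetry under conjugation. This last step can also be done by separating the roots of $p$ and counting sign changes. In both versions the repeated roots are split off first, and then each remaining root is accounted for.

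We keep the outer frame of that argument: a linear dependence produces a segment in the slice with midpoint $f$. The simplification lies in what happens in between. We perturb $f$ to $f\cdot(1-t\rho)$, where $\rho$ is a sum of simple fractions whose coefficients are those of the linear dependence. A non-real root $w$ would satisfy $\rho(w)=1/t$. Close to a pole this fails because $\rho(w)$ is not real, and elsewhere it fails because $\rho$ is bounded. This is the entire proof (Theorem \ref{thm:main}). The factorization, the auxiliary coefficient map and the continuity theorem drop out, and multiplicities play no role. Taking the imaginary part of a sum of simple fractions is the device of the classical proof of the Gauss--Lucas theorem (see \cite{RaS}). There all coefficients are positive. Here they have arbitrary signs, which does no harm near a pole.

Stating the theorem in terms of linear independence also simplifies the count. In \cite{RS} the count rests on subdiscriminants and two versions of B\'ezout's theorem. Our independent vectors are, up to scaling, the columns of a Jacobian matrix, and a comparison of dimensions suffices (Theorem \ref{thm:count}). This also shows that every slice has finitely many local extreme points, which was left open in \cite[Section 5]{RS}.

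\medskip
\noindent{\bf Outline:} Section \ref{sec:slices} contains the complete proof of the main theorem. The remaining sections are supplements on which it does not depend. Section \ref{sec:count} treats finiteness and the converse, Section \ref{sec:sym} recovers the application to symmetric polynomials, and Section \ref{sec:con} states what remains open.

\medskip
\noindent{\bf Notation:} We fix integers $n,k\geq1$, a linear map $L:\R^n\to\R^k$ and a point $a\in\R^k$. A point $z\in\R^n$ is identified with the monic polynomial $T^n-z_1T^{n-1}+\dots+(-1)^nz_n$. We regard $L$ as a linear map on all real polynomials of degree at most $n$ by ignoring the coefficient of $T^n$.

\section{Hyperbolic slices and their local extreme points}\label{sec:slices}
We first recall the objects introduced in \cite{RS}.

\begin{definition}
Let $\H$ be the set of monic hyperbolic polynomials of degree $n$. The \emph{hyperbolic slice} given by $L$ and $a$ is
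\[\H_L(a):=\{f\in\H \mid L(f)=a\}.\]
Its elements with at most $k$ distinct roots form the \emph{$k$-boundary} $\H_L^k(a)$. A point $f\in\H_L(a)$ is a \emph{local extreme point} if it is an extreme point of $\conv(\H_L(a)\cap U)$ for some neighborhood $U$ of $f$. These points form the set $\locextr(\H_L(a))$.
\end{definition}

If $x_1,\dots,x_m$ are the distinct roots of $f\in\H$, we write
\[f_i:=\frac{f}{T-x_i}\in\R[T]\qquad(1\leq i\leq m).\]
A slice from \cite[Example 2.24]{RS} shows how a relation among the vectors $L(f_i)$ prevents $f$ from being extreme.

\begin{example}\label{ex}
Let $n=4$, $L(z)=(z_2,z_4)$ and $f=(T^2-2)^2\in\H_L^2(-4,4)$. Then $f_1+f_2=2T^3-4T$, so $L(f_1)+L(f_2)=0$. The polynomials
\[f-t(f_1+f_2)=(T^2-2)(T^2-2tT-2),\qquad t\in\R,\]
form a line through $f$ inside the slice.
\end{example}

In general such a relation still yields a short segment, and this gives the theorem of Riener and Schabert.

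\begin{theorem}\label{thm:main}
Let $f$ be a local extreme point of $\H_L(a)$ with $m$ distinct roots. Then the vectors $L(f_1),\dots,L(f_m)\in\R^k$ are linearly independent. In particular $m\leq\rank L\leq k$, and so
\[\locextr(\H_L(a))\subseteq\H_L^k(a).\]
\end{theorem}

\begin{proof}
Suppose that $\sum_{i\in I}c_iL(f_i)=0$, where $I\neq\emptyset$ and all $c_i\in\R\setminus\{0\}$, and put $\rho:=\sum_{i\in I}c_i/(T-x_i)$. Then $f\rho=\sum_{i\in I}c_if_i$ is a non-zero polynomial of degree less than $n$ with $L(f\rho)=0$. For $w\in\C\setminus\R$ we have
\[\Im\rho(w)=-\Im(w)\sum_{i\in I}\frac{c_i}{|w-x_i|^2}.\]
In a small disc around each pole $x_i$ the $i$-th term outweighs the rest of the sum, so there $\rho(w)\notin\R$. Outside these discs $|\rho|$ is bounded by a constant $M$. Hence $t\rho(w)\neq1$ for all non-real $w$ and all real $t$ with $|t|<1/M$. For these $t$ the polynomial $f-tf\rho=f\cdot(1-t\rho)$ has no non-real root and therefore lies in $\H_L(a)$. So $f$ is the midpoint of arbitrarily short segments in $\H_L(a)$, a contradiction.
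\end{proof}

\begin{remark}
The length of the segment can be made explicit. Let $\delta>0$ be a lower bound for the distances between distinct poles. Suppose that $t\rho(w)=1$ with $w\notin\R$, and let $x_j$ be a pole nearest to $w$, so that $|x_j-x_i|\leq2|w-x_i|$ for all $i\in I$. Multiplying by $w-x_j$ and comparing imaginary parts gives
\[1=t\sum_{i\in I\setminus\{j\}}\frac{c_i(x_j-x_i)}{|w-x_i|^2}\leq\frac{4|t|}{\delta}\sum_{i\in I}|c_i|.\]
Thus $f-tf\rho$ is hyperbolic whenever $|t|\sum_{i\in I}|c_i|<\delta/4$.
\end{remark}

\section{Counting and recognizing local extreme points}\label{sec:count}
The conclusion of Theorem \ref{thm:main} resembles the definition of a basic solution in linear programming, and we borrow the name.

\begin{definition}
A point $f\in\H_L(a)$ with $m$ distinct roots is \emph{basic} if $L(f_1),\dots,L(f_m)$ are linearly independent.
\end{definition}

\subsection{The number of basic points}
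We use a special case of the multihomogeneous B\'ezout bound (see \cite{MS}). It follows from a standard Hilbert function argument, which we include.

\begin{lemma}\label{lem:count}
Let $F:\R^m\to\R^k$ be a polynomial map of degree at most $\mu_i$ in the $i$-th variable. Then $F$ has at most $m!\,\mu_1\cdots\mu_m$ zeros at which its Jacobian matrix has rank $m$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_N$ be distinct zeros of this kind. After composing $F$ with a generic linear map $\R^k\to\R^m$, we may assume that $k=m$ and that all differentials $dF_{y_j}$ are invertible. Choose polynomials $u_1,\dots,u_N$ with $u_i(y_j)=\delta_{ij}$, say of degree at most $s$.

The products $u_iF^\alpha=u_iF_1^{\alpha_1}\cdots F_m^{\alpha_m}$ are linearly independent. Indeed, in a non-trivial combination $\sum b_{i,\alpha}u_iF^\alpha$ choose $b_{j,\beta}\neq0$ with $|\beta|$ minimal. The part of degree $|\beta|$ in the Taylor expansion at $y_j$ is $\sum_{|\alpha|=|\beta|}b_{j,\alpha}(dF_{y_j})^\alpha$, which is not zero.

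The products with $|\alpha|\leq D$ have degree at most $\mu_iD+s$ in the $i$-th variable. Hence
\[N\binom{D+m}{m}\leq\prod_{i=1}^m(\mu_iD+s+1).\]
Now divide by $D^m$ and let $D\to\infty$.
\end{proof}

We say that a statement holds for \emph{generic} $a$ if, for the given $L$, it holds outside a semi-algebraic subset of $\R^k$ of dimension less than $k$. By Sard's theorem \cite[Theorem 9.6.2]{BCR}, the critical values of a polynomial map $\R^k\to\R^k$ form such a subset. As in the study of Vandermonde varieties \cite{Arnold,Kostov,LS}, we fix the multiplicities and take the roots as coordinates.

\begin{theorem}\label{thm:count}\leavevmode
\begin{enumerate}
\item Every hyperbolic slice has at most $\binom{n+m-1}{2m-1}$ basic points with exactly $m$ distinct roots. In particular, it has finitely many local extreme points.
\item Let $k\leq n$. For generic $a$, every point of $\H_L^k(a)$ is basic and has exactly $k$ distinct roots. In particular, $|\H_L^k(a)|\leq\binom{n+k-1}{2k-1}$.
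\end{enumerate}
\end{theorem}

\begin{proof}
For positive integers $\mu=(\mu_1,\dots,\mu_m)$ with sum $n$ and for $x\in\R^m$, put $F_\mu(x):=L(f)$, where $f=\prod_{i=1}^m(T-x_i)^{\mu_i}$. This map has degree at most $\mu_i$ in $x_i$, and
\begin{equation}\label{eq:jac}
\frac{\partial F_\mu}{\partial x_i}(x)=-\mu_i\,L\left(\frac{f}{T-x_i}\right).
\end{equation}

$(1)$: Each of the $m!$ orderings of the distinct roots of a basic point gives a pair $(\mu,x)$ such that $F_\mu-a$ vanishes at $x$ and, by \eqref{eq:jac}, has a Jacobian matrix of rank $m$ there. The pair determines the point. By Lemma \ref{lem:count} the number of points is therefore at most $\sum_\mu\mu_1\cdots\mu_m$. This is the coefficient of $t^n$ in $(t+2t^2+3t^3+\cdots)^m=t^m(1-t)^{-2m}$, which equals $\binom{n+m-1}{2m-1}$. Local extreme points are basic by Theorem \ref{thm:main}.

$(2)$: A generic $a$ is a regular value of each of the finitely many maps $F_\mu$ with $m=k$. Every $f\in\H^k_L(a)$ can be written as $\prod_{i=1}^k(T-x_i)^{\mu_i}$ for such a $\mu$, if repetitions among the $x_i$ are allowed. By \eqref{eq:jac} the $k$ vectors $L(f/(T-x_i))$ are linearly independent. So there is no repetition, and $f$ is basic.
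\end{proof}

\begin{remark}
Part $(2)$ implies \cite[Theorem 2.14]{RS}. The two bounds given there are
\[2^{n-k}\frac{(n-1)!}{(k-1)!}=\prod_{j=k}^{n-1}2j
\qquad\text{and}\qquad
\binom nk\frac{(n-1)!}{(k-1)!}=\frac1{(n-k)!}\prod_{j=k}^{n-1}j(j+1).\]
Ours equals $\frac1{(n-k)!}\prod_{j=k}^{n-1}(j+k)$, and $j+k\leq2j\leq j(j+1)$. It is also the sum of the degrees, computed by Hilbert \cite{Hilbert}, of the $k$-dimensional coincident root loci of binary forms of degree $n$.
\end{remark}

\subsection{The converse of the main theorem}
Example \ref{ex} shows that a point of the $k$-boundary need not be a local extreme point. Linear independence, in contrast, is also sufficient. The proof uses sums over the roots of the kind that occur in Hermite's quadratic form.

\begin{proposition}\label{prop:converse}
The local extreme points of $\H_L(a)$ are exactly its basic points. In particular, $\locextr(\H_L(a))=\H_L^k(a)$ for $k\leq n$ and generic $a$.
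\end{proposition}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:count} it remains to show that a basic point $f$ is a local extreme point. Let $x_1,\dots,x_m$ be its distinct roots, let $p:=\prod_{i=1}^m(T-x_i)$, and let $V$ be the space of real polynomials $g$ with $\deg g<n$ and $L(g)=0$. For $g\in V$ and $j\geq0$ put
\[\Phi_j(g):=\sum_y y^jp(y)^2,\]
where $y$ runs through the complex roots of $f+g$ with multiplicity. This is the coefficient of $T^{-1}$ in the expansion of $T^jp^2(f+g)'/(f+g)$ at infinity. So $\Phi_j$ is a real polynomial function with $\Phi_j(0)=0$, and its linear part $\varphi_j(g)$ is the coefficient of $T^{-1}$ in $T^jp^2(g/f)'$.

If $\varphi_j(g)=0$ for all $j$, then $p^2(g/f)'$ is a polynomial, so $g/f$ has at most simple poles. Then $g$ is a linear combination of the $f_i$, and $g=0$ because $f$ is basic. As $V$ has finite dimension, $\|g\|:=\max_{0\leq j\leq r}|\varphi_j(g)|$ is thus a norm on $V$ for some $r$.

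Now let $f+g\in\H_L(a)$ with $\|g\|\leq1$. The roots of $f+g$ are real, and their moduli are bounded by a constant $B\geq1$ since the coefficients are bounded. Hence $|\Phi_j(g)|\leq B^r\Phi_0(g)$ for $j\leq r$, which gives
\[\|g\|\leq B^r\varphi_0(g)+O(\|g\|^2).\]
So $\varphi_0(g)>0$ if $g$ is small and non-zero. On a neighborhood of $f$ in the slice, $f$ is therefore the unique minimizer of an affine function, and thus an extreme point of the convex hull of that neighborhood.
\end{proof}

\section{Application to symmetric polynomial functions}\label{sec:sym}
Let $n\geq2$, and let $\Gamma=(e_1,\dots,e_n):\R^n\to\H$ be the Vieta map, given by the elementary symmetric polynomials. The reduction to points with few distinct coordinates in \cite[Corollary 3.10 (1), (2)]{RS} comes down to the following statement. We deduce it along the lines of \cite{RS}, but without the theorem on interlacing polynomials used there.

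\begin{corollary}\label{cor:sym}
Let $x\in\R^n$, and let $k_1\leq k+1$ and $k_2\leq k+2$ be the ranks of the linear maps $L_1(z):=(L(z),z_1)$ and $L_2(z):=(L(z),z_1,z_2)$.
\begin{enumerate}
\item Some $y\in\R^n$ with at most $k_1$ distinct coordinates satisfies $L(\Gamma(y))=L(\Gamma(x))$.
\item If $G\in\R[Z_1,\dots,Z_n]$ is concave on the fibers of $L$, then some $y\in\R^n$ with at most $k_2$ distinct coordinates satisfies $L(\Gamma(y))=L(\Gamma(x))$ and $G(\Gamma(y))\leq G(\Gamma(x))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case $(i)$ let $A$ be the slice through $\Gamma(x)$ defined by $L_i$, and in case $(1)$ put $G:=-Z_2$. We use the identity $\sum_jy_j^2=e_1(y)^2-2e_2(y)$. In case $(1)$ it shows that minimizing $G\circ\Gamma$ on the closed set $\Gamma^{-1}(A)$ means minimizing the norm. In case $(2)$ it shows that $\Gamma^{-1}(A)$ is compact. Either way, the minimizers of $G$ on $A$ form a non-empty compact set.

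Let $z$ be a minimizer of largest Euclidean norm. If $z$ is a convex combination of points of $A$ with positive weights, then these points are minimizers by concavity, and they equal $z$ by strict convexity of the squared norm. So $z$ is an extreme point of $\conv(A)$. By Theorem \ref{thm:main} it has at most $k_i$ distinct roots, and we take $y\in\Gamma^{-1}(z)$.
\end{proof}

\section{Conclusion and open questions}\label{sec:con}
The local extreme points of a hyperbolic slice are described by the independence of the vectors $L(f/(T-x_i))$, and this one condition bounds both the number of their distinct roots and the number of such points. By Theorem \ref{thm:count} the convex hull of every compact slice is a polytope. For unbounded slices the polyhedrality expected in \cite[Section 5]{RS} can fail. The hyperbolic cubics $T^3+bT+c$ form the connected slice $4b^3+27c^2\leq0$, whose convex hull $\{b<0\}\cup\{(0,0)\}$ is not closed. We do not know whether $\binom{n+k-1}{2k-1}$ bounds the total number of local extreme points of every slice with $\rank L=k$, nor for which $n$ and $k$ this number is attained.

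\end{document}
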